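\documentclass{amsart}
\usepackage{amssymb,enumerate}

\title{Dependent Choice Separations for Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tE}{\mathsf{E}}

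\begin{document}

\begin{abstract}
We show that over Kelley--Morse set theory with the class choice scheme, dependent choice for classes becomes strictly stronger at each regular length. In particular, length $\om$ does not give length $\om_1$, and all set lengths together do not give length $\Ord$. Only the consistency of Kelley--Morse set theory is assumed, and the instance that fails is first order and has no parameters. The proof starts from an analysis of direct limits of small hulls of levels of $L$, and applies to third order arithmetic as well. We also determine all implications among the $\Sigma^1_n$ fragments of the choice and dependent choice schemes of regular length. This answers a question of Gitman, Hamkins and Johnstone.
\end{abstract}

\maketitle

\section{Introduction}

A typed theory may have full comprehension and still prove little choice for the objects of its highest type. Second order arithmetic proves $\Sigma^1_2$ dependent choice \cite[\S VII.6]{Simpson}, but not the full choice scheme. Friedman, Gitman and Kanovei \cite{FGK} showed that adding the choice scheme does not yield the dependent choice scheme. For classes the failures begin sooner: Gitman, Hamkins and Johnstone \cite{GHJ} showed that Kelley--Morse set theory, $\KM$, does not prove even the first order instances of the class choice scheme, $\CC$. By lifting Jensen's forcing to an inaccessible cardinal, Friedman and Gitman \cite{FG} showed that $\KM+\CC$ does not prove the scheme $\DC_\om$ of $\om$ many dependent class choices.

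In class theory there are also longer schemes $\DC_\alpha$, up to the scheme $\DC_{\Ord}$ on which Antos and Friedman \cite{AF} base hyperclass forcing. It is recorded as open in \cite{GHJ} whether these can be separated from $\DC_\om$, or from each other. Gitman and Matthews \cite{GM} have separated lengths of dependent choice in set theory without Power Set, but the problem for $\KM$ concerns lengths up to an inaccessible cardinal below which all power sets exist.

The main result of this paper is that every conceivable separation occurs. If $\delta$ is a regular cardinal or $\Ord$, then $\KM+\CC$, together with $\DC_\alpha$ for all $\alpha<\delta$, does not prove $\DC_\delta$. A single first order formula without parameters witnesses the failure for all $\delta$. The case $\delta=\om$ is a new and short proof of the theorem of Friedman and Gitman.

The step that makes this formula parameter-free draws on Hachtman's separation of clopen from open determinacy for class games \cite{Ha}. There one player builds a chain of small hulls of a level of $L$ above $\kappa$, and a minimality argument identifies the direct limit of the chain. In this way an object definable over $L_\kappa$ carries information about a level above $\kappa$. We use a similar device to define over $L_\kappa$ a class of predictions, which some chains of hulls must meet and others can avoid. Forcing against the predictions gives a tree of generic classes that a first order formula can recognize, although all the symmetries of the tree survive. The resulting model solves the ``clopen'' problems, here choices along trees with no chain of length $\delta$. It fails to solve an ``open'' one, because a coherent system of approximations can converge only to an intended object that we have left out.

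Several other ingredients are borrowed. The use of singularizing levels and of least counterexamples goes back to Jensen \cite{Jensen}. Forcing against a guessing sequence is in the spirit of the canary tree of Mekler and Shelah \cite{MS}. Building a model from subtrees without branches, and obtaining choice by moving witnesses apart, follows \cite{FGK}. Keeping a reserve of unused coordinates is an idea of Zarach \cite{Zarach}.

In the final section we show that the first failure can be put at any prescribed level $\Sigma^1_{n+1}$. It follows that the fragments of $\CC$ and $\DC$ satisfy only the evident implications. This part uses the back-and-forth trees of computable structure theory \cite{AK,HW}. Level-by-level separations in second order arithmetic have been obtained, by different methods, by Kanovei and Lyubetsky \cite{KL}.

The reader needs set forcing and Condensation for $L$. No fine structure is used.

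\section{Background and definitions}

\subsection{Choices along trees}

We take $\KM$ to include Global Choice. A formula is \emph{first order}, or $\Sigma^1_0$, if it has no class quantifiers. It is $\Sigma^1_m$ if it consists of $m$ alternating blocks of class quantifiers, the first existential, followed by a first order formula.

A \emph{tree} is a class partial order $T$ in which the predecessors of each point form a wellordered set. For a class $F$ and $u\in T$, put
\[
F_u=\{y\mid \la u,y\ra\in F\},\qquad F_{<u}=\{\la w,y\ra\in F\mid w<_Tu\}.
\]
\emph{Dependent choice along $T$}, denoted $\DC_T$, is the scheme
\[
(\forall u\in T)(\forall Z)(\exists Y)\,\varphi(u,Z,Y)\ \to\ (\exists F)(\forall u\in T)\,\varphi(u,F_{<u},F_u),
\]
where $\varphi$ may have set and class parameters. Taking $T$ to be $\alpha\le\Ord$ with its usual order gives $\DC_\alpha$. Taking $\alpha$ with the trivial order gives the choice scheme $\CC_\alpha$, and $\CC$ is $\CC_{\Ord}$. We write $\DC_{<\delta}$ for the scheme asserting $\DC_\alpha$ for all $\alpha<\delta$. A prefix $\Sigma^1_m$ restricts $\varphi$ to that class.

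Each scheme implies its versions of smaller length or complexity, and $\Sigma^1_m$-$\DC_\alpha$ implies $\Sigma^1_m$-$\CC_\alpha$. We call these implications \emph{evident}. If $\beta$ is a successor or a singular ordinal, then $\DC_{<\beta}$ implies $\DC_\beta$, as one sees by choosing $\operatorname{cf}(\beta)$ many blocks in turn. So the least length at which dependent choice fails must be a regular cardinal or $\Ord$.

\subsection{Levels that are recovered from their hulls}\label{sec:levels}

Let $\ZF^-$ be $\ZF$ without Power Set, formulated with Collection. For the rest of the paper, $M$ is a countable model of
\[
\ZF^-+V{=}L+\text{``$\kappa$ is the largest cardinal, and is regular and uncountable.''}
\]
The reader may think of $M$ as some $L_\beta$, but we never use its wellfoundedness. We work inside $M$ unless a generic filter is mentioned, and all choices are made $<_L$-least.

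We use two standard consequences of Condensation. First, every subset of $L_\kappa$ of size less than $\kappa$ belongs to $L_\kappa$. Second, suppose $\Theta>\kappa$ is a limit ordinal, $\kappa\in H\prec L_\Theta$, and $H\cap\kappa=\alpha<\kappa$. Then $H\cap L_\kappa=L_\alpha$, and the transitive collapse maps $H$ onto some $L_\theta$, sending each $B\subseteq L_\kappa$ in $H$ to $B\cap L_\alpha$.

\begin{Definition}
Let $\alpha<\kappa$ be a limit ordinal. A subset of $\alpha$ is \emph{short} if it is unbounded in $\alpha$ and has order type less than $\alpha$. We let $\theta(\alpha)$ be the limit ordinal $\theta>\alpha$, if there is one, such that $L_{\theta+\om}$ contains a short subset of $\alpha$ and $L_\theta$ does not. We let $S$ be the set of $\alpha$ for which $\theta(\alpha)$ exists and is a limit of limit ordinals.
\end{Definition}

Note that $\theta(\alpha)$ is unique and less than $\kappa$. Both the map $\alpha\mapsto\theta(\alpha)$ and the set $S$ are definable over $L_\kappa$ without parameters.

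Suppose we are given a limit ordinal $\Theta>\kappa$, a set $a\in L_\Theta$, and an infinite $\mu<\kappa$. Let $H(\xi)$ be the Skolem hull of $\xi\cup\{\kappa,a\}$ in $L_\Theta$. The ordinals $\xi>\mu$ with $H(\xi)\cap\kappa=\xi$ form a club in $\kappa$. Let $\la\kappa_i\ra_{i<\kappa}$ be its increasing enumeration, and put $H_i=H(\kappa_i)$. We call this continuous sequence \emph{the chain of $(\Theta,a,\mu)$}.

The next lemma plays the part of the direct limit argument in \cite{Ha}. The limit of the chain is identified by a minimality property, and so can be recovered from its critical point alone.

\begin{Lemma}\label{lem:limit}
Let $i\le\mu$ be a limit ordinal. Then
\begin{enumerate}
\item $\theta(\kappa_i)$ exists, and $H_i\cong L_{\theta(\kappa_i)}$;
\item $\{\kappa_j\mid j<i\}\in H_{i+1}$;
\item $\kappa_i\in S$ if and only if $\Theta$ is a limit of limit ordinals.
\end{enumerate}
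\end{Lemma}

\begin{proof}
Put $\alpha=\kappa_i$, and let $c:H_i\to L_\theta$ be the collapse. An unbounded subset of $\alpha$ in $L_\theta$ has the form $B\cap\alpha$, where $B\in H_i$ is unbounded in $\kappa$. For $\xi<\alpha$, the $\xi$th element of $B$ is definable in $L_\Theta$ from $B$ and $\xi$, so is less than $\alpha$. Hence $L_\theta$ contains no short subset of $\alpha$.

For $\xi<\alpha$ we have $H(\xi)\prec H_i$, so $c$ carries $H(\xi)$ onto the hull of $\xi\cup\{\alpha,c(a)\}$ in $L_\theta$. Thus $\{\kappa_j\mid j<i\}$ is the set of $\xi\in(\mu,\alpha)$ for which the latter hull meets $\alpha$ in $\xi$. The satisfaction relation of $L_\theta$ belongs to $L_{\theta+\om}$, and therefore so does this set. It is short, since $i\le\mu<\alpha$. This proves (1).

The ordinal $\theta(\alpha)+\om<\kappa$ is definable from $\alpha$ and $\kappa$, which lie in $H_{i+1}$. So $L_{\theta(\alpha)+\om}\subseteq H_{i+1}$, and (2) follows. Finally, (3) follows from (1) by elementarity.
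\end{proof}

Think of a function $\sigma:\kappa^{<\om}\to L_\kappa$ as a strategy in a game of length $\om$ whose opponent plays ordinals. For $\alpha<\kappa$ of cofinality $\om$, let $\ell_\alpha$ be the least increasing $\om$-sequence cofinal in $\alpha$. Given a partial function $\eta$ on such ordinals, say that $\sigma$ is \emph{caught at $\alpha$} if
\[
\alpha\in\dom\eta,\qquad \sigma[\alpha^{<\om}]\subseteq L_\alpha,\qquad \eta_\alpha=\bigcup_{k<\om}\sigma(\ell_\alpha\rst k).
\]
This makes sense for any $\sigma$ whose domain includes $\alpha^{<\om}$.

\begin{Theorem}\label{thm:predict}
There is a function $\eta$ with $\dom\eta\subseteq S$, definable over $L_\kappa$ without parameters, such that every $\sigma:\kappa^{<\om}\to L_\kappa$ is caught at some $\alpha<\kappa$.
\end{Theorem}

\begin{proof}
We define $\eta$ by recursion. Suppose $\alpha\in S$ has cofinality $\om$, and some function from $\alpha^{<\om}$ to $L_\alpha$ is caught at no ordinal below $\alpha$. Let $\sigma_\alpha$ be the least such function, and put $\eta_\alpha=\bigcup_k\sigma_\alpha(\ell_\alpha\rst k)$. In all other cases $\eta_\alpha$ is undefined. The initial segments of this recursion lie in $L_\kappa$, so $\eta$ is definable there.

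Suppose $\sigma$ is the least function on $\kappa^{<\om}$ that is never caught. Let $a$ consist of $\sigma$, $\eta$ and $\la\ell_\alpha\ra$, and take a limit of limit ordinals $\Theta$ with $a\in L_\Theta$. Let $\alpha=\kappa_\om$ in the chain of $(\Theta,a,\om)$. Then $\alpha$ has cofinality $\om$, and $\alpha\in S$ by Lemma~\ref{lem:limit}. The collapse of $H_\om$ restricts the components of $a$ to $\alpha$. By elementarity and the absoluteness of $<_L$, we get $\sigma\rst\alpha^{<\om}=\sigma_\alpha$. So $\sigma$ is caught at $\alpha$, a contradiction.
\end{proof}

Fix this $\eta$. A \emph{string} is a function $z:\gamma\times\kappa\to\om$ with $0<\gamma<\kappa$, which we view as a sequence of $\gamma$ \emph{rows}. Write $z|\alpha$ for $z\rst(\gamma\times\alpha)$. A \emph{certificate} for $z$ is a club $C\subseteq\kappa$ such that
\[
z|\alpha\ne\eta_\alpha\quad\text{for all }\alpha\in C\cap\dom\eta.
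\]
Over $L_\kappa$, ``$C$ is a certificate for $z$'' is a first order formula without parameters.

\section{Choice separations in generic extensions of $M$}\label{sec:main}

Fix a regular cardinal $\delta$ of $M$ with $\om\le\delta\le\kappa$, and a natural number $n$. A reader interested only in separating lengths may take $n=0$. In that case there is only one type below, and every node is pure.

The \emph{types} are $\tA_0,\dots,\tA_n$ and $\tE_1,\dots,\tE_n$, and the \emph{level} of a type is its subscript. A \emph{label} is an element of $\kappa\times\kappa$. A \emph{letter} is a pair consisting of a type and a label. A \emph{node} is a sequence $t$ of letters, of successor length less than $\delta$, such that
\begin{itemize}
\item the letters of level $n$ form an initial segment of $t$;
\item each letter of level $m<n$ immediately follows a letter of level $m+1$;
\item each letter of type $\tA_m$, for $m<n$, immediately follows one of type $\tE_{m+1}$.
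\end{itemize}
The type, level and label of a node are those of its last letter. A node is \emph{pure} if all its letters have type $\tA_n$. Let $I$ be the set of nodes.

A \emph{subtree} is a subset of $I$ closed under taking initial segments of successor length. It \emph{uses} the labels of its nodes. A set of labels is \emph{bounded} if it is contained in $\nu\times\kappa$ for some $\nu<\kappa$, and a subtree is bounded if the set of labels it uses is.

We now add a certified string for each node. A condition $p\in\PP$ consists of a \emph{height} $h^p$ with $0<h^p<\kappa$, a subtree $\dom p$ of size less than $\kappa$, and for each $t\in\dom p$,
\begin{itemize}
\item a function $x^p_t:h^p\to\om$ such that $x^p_t(0)$ is the level of $t$;
\item a closed set $C^p_t\subseteq h^p+1$ such that $z^p_t|\alpha\neq\eta_\alpha$ for all $\alpha\in C^p_t\cap\dom\eta$.
\end{itemize}
Here $z^p_t$ has one row for each position $\xi$ of $t$, namely $x^p_{t\rst(\xi+1)}$. Put $q\le p$ if $h^q\ge h^p$, $\dom q\supseteq\dom p$, and for all $t\in\dom p$,
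\[
x^q_t\supseteq x^p_t\quad\text{and}\quad C^q_t\cap(h^p+1)=C^p_t.
\]
Note that $\PP\subseteq L_\kappa$. For a subtree $X$, let $\PP_X=\{p\in\PP\mid\dom p\subseteq X\}$. The restriction $p\rst X$ keeps the height of $p$.

\begin{Lemma}\label{lem:amalg}
Suppose $X$ is a subtree, $q\le p\rst X$, and $\dom p\cap\dom q\subseteq X$. Then $p$ and $q$ have a common extension of height $h^q$. In it, the functions $x^p_t$ for $t\in\dom p\setminus X$ may be continued arbitrarily.
\end{Lemma}

\begin{proof}
Keep $q$. For $t\in\dom p\setminus X$, keep $C^p_t$ and continue $x^p_t$ to length $h^q$. The requirement at such a $t$ concerns only ordinals $\alpha\le h^p$, so it still holds.
\end{proof}

Thus $\PP_X$ is a complete subforcing of $\PP$. Fix a filter $G$ that is $\PP$-generic over $M$, and put $G_X=G\cap\PP_X$. Let $x_t$, $z_t$ and $C_t$ be the unions of the corresponding parts of the conditions in $G$.

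Any node can be added to a condition, together with its predecessors. Any condition can be extended to a large successor height, and this height can then be added to each $C^p_t$. So $z_t$ is a string with certificate $C_t$, and by density the $x_t$ are pairwise distinct. Moreover,
\begin{equation}\label{eq:new}
x_t\notin M[G_X]\quad\text{whenever }t\notin X.
\end{equation}
Indeed, given a $\PP_X$-name $\dot x$ and $p$ with $t\in\dom p$, extend $p\rst X$ in $\PP_X$ to a condition of greater height that decides $\dot x(h^p)$. Lemma~\ref{lem:amalg} then lets us give $x_t(h^p)$ a different value.

Consider a descending sequence of conditions whose heights increase to a limit $\alpha<\kappa$. Its \emph{limit} $q$ is obtained by taking unions coordinatewise and adding $\alpha$ to each closed set. This $q$ is a condition, and a lower bound, provided that either $\alpha\notin\dom\eta$, or $z^q_t\neq\eta_\alpha$ for all $t\in\dom q$.

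\begin{Lemma}\label{lem:dist}
$\PP$ adds no new sequences of elements of $M$ of length less than $\kappa$.
\end{Lemma}

\begin{proof}
Let $p\in\PP$, and let $\la D_i\ra_{i<\mu}$ be dense open sets, where $\mu<\kappa$ is a limit ordinal. Let $a$ consist of $\PP$, $p$ and this sequence. Take a limit ordinal $\Theta_0>\kappa$ with $a\in L_{\Theta_0}$, and form the chain of $(\Theta,a,\mu)$ for $\Theta=\Theta_0+\om$.

Let $p_0=p$. Let $p_{i+1}$ be the least extension of $p_i$ in $D_i$ of height greater than $\kappa_i$, and take limits at limit stages. We show by induction on $i\le\mu$ that $p_i$ is a condition in $H_{i+1}$.

If $p_i\in H_{i+1}$, then $p_{i+1}\in H_{i+1}$ by elementarity, so its height lies between $\kappa_i$ and $\kappa_{i+1}$. Hence at a limit $i$ the heights converge to $\kappa_i$. By Lemma~\ref{lem:limit}(3) we have $\kappa_i\notin S$, so $p_i$ is a condition. It is definable in $L_\Theta$ from $\kappa$, $a$ and $\{\kappa_j\mid j<i\}$, so it belongs to $H_{i+1}$ by Lemma~\ref{lem:limit}(2).

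Now $p_\mu$ extends $p$ and lies in every $D_i$.
\end{proof}

In particular $\delta$ and $\kappa$ remain regular in $M[G]$. A \emph{pure branch} through $X$ is a sequence of length $\delta$ whose initial segments of successor length are all pure nodes of $X$. We define two families of subtrees in $M$:
\begin{itemize}
\item $\I_0$ consists of the bounded $X$ such that $\PP$ forces that $X$ has no pure branch;
\item $\I_1$ consists of the bounded $X$ whose pure nodes have lengths bounded below $\delta$.
\end{itemize}
We write $\I$ for either family. It contains the subtree generated by any one node. By the regularity of $\delta$ and $\kappa$, it is closed under unions of fewer than $\delta$ members. Whether a bounded subtree belongs to $\I$ depends only on its pure nodes.

An \emph{$X$-name} is a set $\dot a\subseteq\PP_X\times L_\kappa$ in $M$, with value $\dot a^G=\{y\mid(\exists p\in G)\,\la p,y\ra\in\dot a\}$. Every subset of $L_\kappa$ in $M[G_X]$ has an $X$-name. Let
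\[
\C=\{\dot a^G\mid\dot a\text{ is an $X$-name for some }X\in\I\},\qquad \MM=(L_\kappa,{\in},\C).
\]
We write $\MM_0$ and $\MM_1$ for the structures given by $\I_0$ and $\I_1$. They are definable in $M[G]$ from $G$. From now on, $p\Vdash\varphi$ means that $p$ forces that $\varphi$ holds in $\MM$. We code finitely many parameters by one.

An \emph{embedding} is an injection $f$ of a subtree $X$ onto a subtree that preserves lengths, initial segments and levels. It carries $\PP_X$ isomorphically onto $\PP_{f[X]}$, and $X$-names to $f[X]$-names. We say $f$ \emph{transfers} $\varphi$ if $X,f[X]\in\I$, and for all $p\in\PP_X$ and all $X$-names $\dot a$,
\[
p\Vdash\varphi(\dot a)\quad\text{implies}\quad f(p)\Vdash\varphi(f\dot a).
\]

\begin{Lemma}\label{lem:move}
Let $X\subseteq X'$ be bounded subtrees, and let $\Lambda$ be a bounded set of $\kappa$ labels not used by $X$. There is an embedding $\pi$ of $I$ onto itself that is the identity on $X$, sends $X'\setminus X$ to nodes with labels in $\Lambda$, and preserves $\I$ in both directions. For all $p\in\PP$, all $\varphi$, and all names $\dot a$ for classes of $\MM$, we have $p\Vdash\varphi(\dot a)$ if and only if $\pi(p)\Vdash\varphi(\pi\dot a)$.
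\end{Lemma}

\begin{proof}
Take $\nu$ such that $\nu\times\kappa$ contains $\Lambda$ and the labels used by $X'$. For each sequence of letters $s$ of length less than $\delta$, and each type $\tau$, choose a permutation $\rho_{s,\tau}$ of the labels such that
\begin{itemize}
\item $\rho_{s,\tau}$ is the identity outside $(\nu+1)\times\kappa$;
\item $\rho_{s,\tau}(e)=e$ if $s^\frown\la\tau,e\ra\in X$;
\item $\rho_{s,\tau}(e)\in\Lambda$ if $s^\frown\la\tau,e\ra\in X'\setminus X$.
\end{itemize}
This is possible because the last two requirements can be met by a partial injection of $\nu\times\kappa$, which leaves all of $\{\nu\}\times\kappa$ free.

If $t(\xi)=\la\tau,e\ra$, put $\pi(t)(\xi)=\la\tau,\rho_{t\rst\xi,\tau}(e)\ra$. Then $\pi$ and $\pi^{-1}$ preserve types, boundedness and pure branches, so they preserve $\I$. Hence $G$ and $\pi[G]$ give the same structure $\MM$, and the last assertion is the usual symmetry lemma.
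\end{proof}

\begin{Lemma}\label{lem:hom}
If $X\in\I$, $\dot a$ is an $X$-name, and $p\Vdash\varphi(\dot a)$, then $p\rst X\Vdash\varphi(\dot a)$. Consequently $\MM$ satisfies the full comprehension scheme.
\end{Lemma}

\begin{proof}
Suppose $q\le p\rst X$ forces $\neg\varphi(\dot a)$. Apply Lemma~\ref{lem:move} to $X\subseteq X\cup\dom p$, with a set $\Lambda$ used by neither $X$ nor $\dom q$. Then $\pi(p)\Vdash\varphi(\dot a)$. But $\pi(p)$ is compatible with $q$ by Lemma~\ref{lem:amalg}, a contradiction.

It follows that $\{y\in L_\kappa\mid\MM\models\varphi(y,\dot a^G)\}$ is the value of the $X$-name
\[
\{\la p,y\ra\in\PP_X\times L_\kappa\mid p\Vdash\varphi(\check y,\dot a)\}.\qedhere
\]
\end{proof}

We can now prove the positive half of the separation.

\begin{Theorem}\label{thm:clopen}
Both $\MM_0$ and $\MM_1$ satisfy $\DC_{<\delta}$. Moreover, $\MM_0$ satisfies $\DC_T$ for every tree $T\subseteq L_\kappa$ in $M$ that is forced to have no chain of order type $\delta$. In particular, $\MM_0\models\CC$.
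\end{Theorem}

The idea is to give each point of $T$ its own labels, so that a long branch through the nodes we use would trace a long chain in $T$. We first isolate the single step, in a form that will be used again in \S\ref{sec:complexity}.

\begin{Lemma}\label{lem:mix}
Let $X\in\I$, let $\dot a$ be an $X$-name, and let $\Lambda$ be a bounded set of $\kappa$ labels not used by $X$. Let $\F$ be a class of embeddings, definable in $M$, which transfer $\varphi(a,Y)$. Suppose that
\begin{itemize}
\item[$(*)$] for all $X'\supseteq X$ in $\I$ and all $\Lambda'\subseteq\Lambda$ of size $\kappa$, some $f\in\F$ with domain $X'$ is the identity on $X$ and sends $X'\setminus X$ to nodes with labels in $\Lambda'$.
\end{itemize}
Then there are a subtree $X^+$ and an $X^+$-name $\dot Y$ such that
\[
\Vdash(\exists Y)\varphi(\dot a,Y)\to\varphi(\dot a,\dot Y).
\]
Here $X^+$ is the union of $X$ and the ranges of some maps as in $(*)$, and these ranges are pairwise disjoint outside $X$.
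\end{Lemma}

\begin{proof}
Let $D$ be the set of $p$ for which there are $X_p\supseteq X$ in $\I$ and an $X_p$-name $\dot Y_p$ such that $p\in\PP_{X_p}$ and $p\Vdash\varphi(\dot a,\dot Y_p)$. Choose $X_p$ and $\dot Y_p$ for each $p\in D$. Choose pairwise disjoint sets $\Lambda_{p,\zeta}\subseteq\Lambda$ of size $\kappa$, for $p\in D$ and $\zeta<\kappa$. Let $f_{p,\zeta}$ be given by $(*)$ for $X_p$ and $\Lambda_{p,\zeta}$, and let $X^+$ be the union of $X$ and the ranges of these maps. By transfer,
\[
f_{p,\zeta}(p)\Vdash\varphi(\dot a,f_{p,\zeta}\dot Y_p).
\]

Suppose $r\Vdash(\exists Y)\varphi(\dot a,Y)$. Some $r'\le r$ forces that a particular $X'$-name is a witness, where $X\subseteq X'\in\I$. By Lemma~\ref{lem:hom}, $p=r'\rst X'$ belongs to $D$. As $|\dom r'|<\kappa$, there is a $\zeta$ such that $\dom r'$ uses no label in $\Lambda_{p,\zeta}$. Then $f_{p,\zeta}(p)$ is compatible with $r'$, by Lemma~\ref{lem:amalg}.

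So whenever a witness exists, the generic filter contains some $f_{p,\zeta}(p)$. Let $\dot Y$ name the value of $f_{p,\zeta}\dot Y_p$ for the least such pair $\la p,\zeta\ra$, and $\emptyset$ if there is none. This value is determined by $G_{X^+}$, so $\dot Y$ may be taken to be an $X^+$-name.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clopen}]
First suppose that the hypothesis of an instance of $\DC_\alpha$ holds in $\MM$, where $\alpha<\delta$. Working in $M[G]$, choose recursively for $\xi<\alpha$ a subtree $X_\xi\in\I$ and an $X_\xi$-name for the $\xi$th witness. At each stage $\xi\le\alpha$, the sequence of earlier choices belongs to $M$ by Lemma~\ref{lem:dist}, and the union of the earlier subtrees belongs to $\I$. So the class coding the earlier witnesses is in $\C$. Thus the recursion continues, and it ends with a solution in $\C$.

Now let $\I=\I_0$, and let $T$ be as in the statement. Consider an instance $\varphi(u,Z,Y)$ of $\DC_T$ whose parameter has an $X$-name, where $X\in\I_0$ uses only labels in $\nu\times\kappa$. Choose pairwise disjoint sets $\Lambda_u\subseteq\{\nu\}\times\kappa$ of size $\kappa$, for $u\in T$. In $M$ we define subtrees $X_u\in\I_0$ and $X_u$-names $\dot Y_u$ by recursion on $T$.

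Put $X_{<u}=X\cup\bigcup_{w<_Tu}X_w$. Since $u$ has fewer than $\delta$ predecessors, $X_{<u}\in\I_0$. Inductively it uses no label in $\Lambda_u$. Let $\dot Z_u$ be an $X_{<u}$-name for $\bigcup_{w<_Tu}\{w\}\times\dot Y_w$. Apply Lemma~\ref{lem:mix} to $X_{<u}$ and $\Lambda_u$, taking for $\F$ the restrictions to members of $\I_0$ of the maps from Lemma~\ref{lem:move}. This gives $X_u$ and $\dot Y_u$ with
\[
\Vdash(\exists Y)\varphi(\check u,\dot Z_u,Y)\to\varphi(\check u,\dot Z_u,\dot Y_u).
\]
The ranges making up $X_u$ are subtrees in $\I_0$ that are disjoint outside $X_{<u}$. So a pure branch through $X_u$ would lie in $X_{<u}$ or in one of these ranges. Hence $X_u\in\I_0$.

It remains to see that the bounded subtree $X^*=X\cup\bigcup_{u\in T}X_u$ is in $\I_0$. For then $\bigcup_u\{u\}\times\dot Y_u^G$ belongs to $\C$, and it is a solution whenever the hypothesis of the instance holds.

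Each $t\in X^*\setminus X$ has its label in exactly one $\Lambda_u$, and then $t\in X_u$. Call this $u$ the \emph{stage} of $t$. The predecessors of $t$ lie in $X_u$, so those outside $X$ have stages $\le_Tu$. Suppose that in some $\PP$-extension there is a pure branch through $X^*$. It must leave $X$, and from then on the stages of its nodes are nondecreasing. If they are eventually equal to $u$, then the branch lies in $X_u$. Otherwise they form a chain of order type $\delta$ in $T$. Both are impossible.
\end{proof}

We turn to the negative half.

\begin{Theorem}\label{thm:open}
An instance of $\Sigma^1_{n+1}$-$\DC_\delta$ fails in $\MM_0$, and an instance of $\Sigma^1_{n+1}$-$\CC_\delta$ fails in $\MM_1$. The formulas have no parameters and do not depend on $\delta$. If $n=0$, they are first order.
\end{Theorem}

In outline, the task is to build longer and longer certified strings, each extending the ones before. This can always be continued, by following the tree $I$. We show that there is no other way to do it. Given a name for any other certified string, deciding its initial parts is a strategy in the sense of \S\ref{sec:levels}, and $\eta$ catches that strategy. So a solution of length $\delta$ would follow a pure branch, and no member of $\I$ has one.

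\begin{Lemma}\label{lem:rigid}
In $M[G]$, the only strings that have certificates are the $z_t$, for $t\in I$.
\end{Lemma}

\begin{proof}
Suppose $p_0$ forces that $\dot z$ is a string with $\gamma$ rows, that $\dot C$ is a certificate for $\dot z$, and that $\dot z$ differs from every $z_t$. In response to ordinals $\xi_0,\xi_1,\dots$ below $\kappa$, choose conditions $p_{j+1}\le p_j$, ordinals $\beta_j$, and functions $v_j:\gamma\times\beta_j\to\om$ such that
\begin{enumerate}[(i)]
\item $\max(\xi_j,h^{p_j})<\beta_j\le h^{p_{j+1}}$;
\item $p_{j+1}$ forces that $\dot z|\beta_j=v_j$ and that $\dot C$ meets the interval $(\xi_j,\beta_j)$;
\item $v_j\neq z^{p_{j+1}}_t|\beta_j$ for all $t\in\dom p_j$.
\end{enumerate}
This is possible by Lemma~\ref{lem:dist}. First extend $p_j$ to decide an element of $\dot C$ above $\xi_j$, and also a point at which $\dot z$ differs from $z_t$, for each $t\in\dom p_j$ of length $\gamma$. Take $\beta_j$ above these data and above $h^{p_j}$. Then extend again to decide $\dot z|\beta_j$ and to reach height at least $\beta_j$.

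Put $\sigma(\emptyset)=\emptyset$ and $\sigma(\xi_0,\dots,\xi_j)=v_j$. By Theorem~\ref{thm:predict}, $\sigma$ is caught at some $\alpha$. Consider the run with $\xi_j=\ell_\alpha(j)$. Each $v_j$ is in $L_\alpha$, so $\beta_j<\alpha$. By (i), the heights of the $p_j$ increase to $\alpha$. Also $\eta_\alpha=\bigcup_jv_j$.

Let $q$ be the limit of the $p_j$. By (iii), $z^q_t\neq\eta_\alpha$ for all $t\in\dom q$, so $q$ is a condition. By (ii), it forces that $\alpha\in\dot C$ and $\dot z|\alpha=\eta_\alpha$. This contradicts the choice of $\dot C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Every $z_t$ and every $C_t$ belongs to $\C$. So by Lemma~\ref{lem:rigid}, the certified strings of $\MM$ are exactly the $z_t$. Since the $x_t$ are distinct, $z_t$ extends $z_s$ if and only if $t$ extends $s$.

Let $\varepsilon_0(z)$ be a false first order formula. Let $\varepsilon_{m+1}(z)$ say that there is a certified string $z'$, obtained from $z$ by adding one row whose first entry is $m$, such that $\neg\varepsilon_m(z')$. Then $\varepsilon_m$ is $\Sigma^1_m$.

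\begin{Claim}
If $t$ has level $m$, then $\MM\models\varepsilon_m(z_t)$ if and only if $t$ has type $\tE_m$.
\end{Claim}

\begin{proof}
There is no type $\tE_0$, so this holds for $m=0$. If $t$ has level $m+1$, then by induction $\varepsilon_{m+1}(z_t)$ says that $t$ has an immediate successor of type $\tA_m$. This happens exactly when $t$ has type $\tE_{m+1}$.
\end{proof}

Call $Z$ a \emph{tower of length $\xi$} if its sections $Z_\zeta$, for $\zeta<\xi$, code pairs $\la z^\zeta,C^\zeta\ra$ such that
\begin{itemize}
\item $z^\zeta$ is a string with $\zeta+1$ rows, and $C^\zeta$ is a certificate for it;
\item $z^\zeta$ extends $z^{\zeta'}$ for all $\zeta'<\zeta$;
\item the last row of $z^\zeta$ has first entry $n$, and $\neg\varepsilon_n(z^\zeta)$.
\end{itemize}
This is a $\Pi^1_n$ property. Suppose $Z\in\C$ is a tower of length $\xi$. By the Claim, there is a sequence $b\in M[G]$ of $\xi$ letters of type $\tA_n$ such that $z^\zeta=z_{b\rst(\zeta+1)}$ for all $\zeta<\xi$. If $Z\in M[G_X]$, then all these nodes $b\rst(\zeta+1)$ lie in $X$, by \eqref{eq:new}.

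Let $\varphi(\xi,Z,Y)$ say: if $Z$ is a tower of length $\xi$, then $Z$ followed by $Y$ is a tower of length $\xi+1$. This is equivalent to a $\Sigma^1_{n+1}$ formula, and it is first order if $n=0$.

Suppose $\xi<\delta$ and $Z\in\C$ is a tower of length $\xi$. Its sequence $b$ belongs to $M$, by Lemma~\ref{lem:dist}. Let $t$ be $b$ followed by any letter of type $\tA_n$. Then $Y=\la z_t,C_t\ra$ satisfies $\varphi(\xi,Z,Y)$. So the hypothesis of this instance of $\DC_\delta$ holds. A solution would be a tower of length $\delta$ in some $M[G_X]$ with $X\in\I_0$, and would give a pure branch through $X$. Hence $\MM_0$ has no solution.

Finally, each pure node gives a tower in $\C$, so $\MM_1$ contains towers of every length $\xi<\delta$. If one class in $M[G_X]$ collected a tower of each length, then the pure nodes of $X$ would have lengths unbounded in $\delta$. So $\CC_\delta$ fails in $\MM_1$ for the formula ``$Y$ is a tower of length $\xi$.''
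\end{proof}

\section{Separation results in typed theories}

So far $\kappa$ has been any regular uncountable cardinal of $M$. We now specialize it.

\begin{Theorem}\label{thm:KM}
Let $M$ be as in \S\ref{sec:levels}, with $\kappa$ inaccessible in $M$, and let $\delta\le\kappa$ be an infinite regular cardinal of $M$. Then $L_\kappa^M$ is the universe of sets of a model of $\KM+\CC+\DC_{<\delta}$ in which $\DC_\delta$ fails for a first order formula without parameters. In particular, if $\KM$ is consistent, then so are
\[
\KM+\CC+\DC_\om+\neg\DC_{\om_1}\quad\text{and}\quad\KM+\CC+\DC_{<\Ord}+\neg\DC_{\Ord}.
\]
\end{Theorem}

\begin{proof}
Take $n=0$ and consider $\MM_0$. By Lemma~\ref{lem:dist}, $\kappa$ is regular in $M[G]$, and $L_\kappa$ is the $V_\kappa$ of $M[G]$. So the sets of $\MM_0$ satisfy $\ZFC$, and Replacement holds for all its classes. The order $<_L$ gives Global Choice, and Lemma~\ref{lem:hom} gives Comprehension. Thus $\MM_0\models\KM$. Now apply Theorems~\ref{thm:clopen} and \ref{thm:open}.

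For the last assertion we use the known fact that $\KM$ interprets $\ZF^-+V{=}L+{}$``there is a largest cardinal, and it is inaccessible'' (see \cite{MM}, and \cite{Williams} for a detailed account). So if $\KM$ is consistent, a suitable $M$ exists. Take $\delta=\om_1^M$ and $\delta=\kappa$, respectively.
\end{proof}

Next let $\kappa=\om_1^M$. Such an $M$ exists provably in $\ZFC$: take a countable elementary submodel of $L_{\om_2^L}$. The elements of $L_\kappa$ are coded by reals, and there is a bijection between $L_\kappa$ and the reals that is definable over $L_\kappa$. So $\MM_0$ is a model of third order arithmetic in another notation. Taking $n=0$ and $\delta=\om$ gives the following.

\begin{Theorem}
Third order arithmetic, with full comprehension and the full scheme of choice indexed by reals, does not prove that $\om$ many dependent choices of sets of reals can be made. This is so even for a formula with no third order quantifiers.
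\end{Theorem}

The corresponding statement one type lower is false, since second order arithmetic proves $\Sigma^1_2$ dependent choice.

\section{On the complexity of the first failure}\label{sec:complexity}

In this section $n\geq1$. Theorem~\ref{thm:open} gives a failure at the level $\Sigma^1_{n+1}$. We show that nothing fails below it.

\begin{Theorem}\label{thm:low}
Both $\MM_0$ and $\MM_1$ satisfy $\Sigma^1_n$-$\DC_T$ for every tree $T\subseteq L_\kappa$ in $M$. In particular, they satisfy $\Sigma^1_n$-$\DC_{\Ord}$.
\end{Theorem}

The reason is that a $\Sigma^1_n$ fact about nodes of type $\tA_n$ stays true of nodes of type $\tE_n$. So a witness never needs new pure nodes.

For $k\le n$, call an embedding \emph{$k$-good} if it preserves the type of each node of level less than $k$, and sends no node of type $\tE_k$ to a node of type $\tA_k$. Every embedding is $0$-good. For $k\ge1$, the inverse of a $k$-good embedding is $(k-1)$-good.

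\begin{Lemma}\label{lem:extend}
Let $1\le k\le n$, and let $f$ be a $k$-good embedding of $X$ with $f[X]\in\I$. Let $X'\supseteq X$ be a subtree, and let $\Lambda$ be a bounded set of $\kappa$ labels not used by $f[X]$. Then $f$ extends to a $k$-good embedding $f'$ of $X'$ that sends each node of $X'\setminus X$ to an impure node with label in $\Lambda$. In particular, $f'[X']\in\I$.
\end{Lemma}

\begin{proof}
We define $f'(t)$ for $t\in X'\setminus X$ by recursion on the length of $t$. All letters of $f'(t)$ except the last are determined by the earlier values. We give distinct nodes distinct labels from $\Lambda$, which makes $f'$ injective. It remains to choose the type.

If $t$ has level $n$, give $f'(t)$ the type $\tE_n$. Otherwise $t$ has level $m<n$, and it has an immediate predecessor $s$ of level $m+1$. Give $f'(t)$ the type of $t$, unless the definition of a node forbids this. That can happen only when $t$ has type $\tA_m$, so that $s$ has type $\tE_{m+1}$, while $f'(s)$ has type $\tA_{m+1}$. Since the map is $k$-good so far, in this case $m+1>k$. Then $m\ge k\ge1$, and we may give $f'(t)$ the type $\tE_m$.

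The only changes of type at new nodes are from $\tA_m$ to $\tE_m$ with $m\ge k$. So $f'$ is $k$-good. None of the new values has type $\tA_n$, so $f'[X']$ is a bounded subtree with the same pure nodes as $f[X]$.
\end{proof}

\begin{Lemma}\label{lem:transfer}
For $k\le n$, a $k$-good embedding between members of $\I$ transfers every $\Sigma^1_k$ formula.
\end{Lemma}

\begin{proof}
We use induction on $k$. A first order statement about an $X$-name can be evaluated in $M[G_X]$. So the case $k=0$ holds because an embedding induces an isomorphism of forcings.

Let $k\geq1$, and let $f$ be $k$-good with domain $X$. Suppose $p\in\PP_X$ forces $(\exists Y)\chi(\dot a,Y)$, where $\chi$ is $\Pi^1_{k-1}$ and $\dot a$ is an $X$-name. Suppose that $f(p)$ does not force $(\exists Y)\chi(f\dot a,Y)$. By Lemma~\ref{lem:hom}, some $q\le f(p)$ in $\PP_{f[X]}$ forces the negation.

Now $f^{-1}(q)\le p$. By Lemma~\ref{lem:hom} again, there are $X'\supseteq X$ in $\I$, an $X'$-name $\dot Y$, and $r\le f^{-1}(q)$ in $\PP_{X'}$ such that $r\Vdash\chi(\dot a,\dot Y)$. Extend $f$ to a $k$-good embedding $f'$ of $X'$, by Lemma~\ref{lem:extend}.

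Since $f'(r)\le q$, the condition $f'(r)$ forces the $\Sigma^1_{k-1}$ statement $\neg\chi(f'\dot a,f'\dot Y)$. The inverse of $f'$ is a $(k-1)$-good embedding between members of $\I$. So by the inductive hypothesis $r\Vdash\neg\chi(\dot a,\dot Y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\varphi$ be $\Sigma^1_n$, with a parameter that has an $X$-name for some $X\in\I$. Carry out the recursion along $T$ from the proof of Theorem~\ref{thm:clopen}, with one change. At the point $u$, take for $\F$ the $n$-good embeddings between members of $\I$ that extend the identity on $X_{<u}$ and send all other nodes to impure nodes. These transfer $\varphi$ by Lemma~\ref{lem:transfer}, and they satisfy $(*)$ by Lemma~\ref{lem:extend}.

Inductively, the subtrees $X_{<u}$ and $X_u$ use only labels in $(\nu+1)\times\kappa$, and they have the same pure nodes as $X$. The same holds for $X^*$. So all of them belong to $\I$, whatever $T$ is. As before, $\bigcup_u\{u\}\times\dot Y^G_u$ is a solution in $\C$.
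\end{proof}

Combining this with \S\ref{sec:main}, and verifying $\KM$ as in Theorem~\ref{thm:KM}, we obtain the full picture.

\begin{Theorem}\label{thm:all}
Let $M$ and $\delta$ be as in Theorem~\ref{thm:KM}, and let $n\geq1$. Then $L^M_\kappa$ is the universe of sets of
\begin{enumerate}
\item a model of $\KM+\CC+\DC_{<\delta}+\Sigma^1_n\text{-}\DC_{\Ord}$ in which $\Sigma^1_{n+1}$-$\DC_\delta$ fails;
\item a model of $\KM+\DC_{<\delta}+\Sigma^1_n\text{-}\DC_{\Ord}$ in which $\Sigma^1_{n+1}$-$\CC_\delta$ fails.
\end{enumerate}
For $n=0$ the same holds with $\Sigma^1_n$-$\DC_{\Ord}$ omitted.
\end{Theorem}

Consider the schemes $\Sigma^1_m$-$\CC_\delta$ and $\Sigma^1_m$-$\DC_\delta$, where $m\ge1$ and $\delta$ is a regular cardinal or $\Ord$. For each of them, Theorem~\ref{thm:all} gives a model of $\KM$ in which that scheme fails, while every scheme on the list that does not evidently imply it holds. So over $\KM$ there are no implications among them but the evident ones, even from several hypotheses at once.

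One part of the analogy with clopen determinacy remains to be examined. When $\delta=\kappa$, Theorem~\ref{thm:clopen} gives dependent choice along the constructible trees that acquire no cofinal branch in $M[G]$. Our proof does not cover all the branchless trees of $\MM_0$.

\begin{Question}
Over $\KM$, does $\DC_{\Ord}$ follow from the assertion that $\DC_T$ holds for every class tree $T$ with no chain of order type $\Ord$?
\end{Question}

\end{document}
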